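\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\Ok{{\mathcal O}}
\def\Cc{{\mathcal C}}
\def\Hc{{\mathcal H}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\Res{\operatorname{Res}}
\def\wt{\operatorname{wt}}
\def\Hom{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Explicit membership at the B\'ezout bound]{Explicit membership in polynomial ideals and modules at the B\'ezout bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the division formula of Andersson and G\"otmark solves the Brian\c con-Skoda and Max Noether problems for an $r\times m$ polynomial matrix with an excess in degree of at most one B\'ezout number, an elementary symmetric function of the column degrees. For $r=1$ this is exactly Koll\'ar's optimal constant. The main point is that this power of the hyperplane at infinity already suffices to annihilate the residue current. We also extend the formula to the low degrees that it did not cover.
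\end{abstract}

\maketitle

\section{Introduction}

Fix nonzero polynomials $F_1,\ldots,F_m$ in $\C^n$ with $\deg F_j\le d_j$, where $d_1\ge\cdots\ge d_m\ge1$. Given $\Phi$ in the ideal they generate, one would like to write down polynomials $Q_j$ such that
\begin{equation}\label{problem}
\sum_jF_jQ_j=\Phi,\qquad \deg Q_j\le\rho-d_j,
\end{equation}
with $\rho$ as small as possible. Put
$$
\mu=\min(m,n),\qquad N=d_1\cdots d_{\mu-1}\cdot d_m .
$$
The model result is Koll\'ar's sharpening, \cite{Ko}, of Brownawell's theorem, \cite{Br}:

\smallskip
{\it If $n\ge2$, $d_m\ge3$ and the $F_j$ have no common zero, then \eqref{problem} is solvable with $\Phi=1$ and $\rho=N$.}
\smallskip

Smaller degrees are treated by Jelonek, \cite{Je}, and in the recent paper \cite{LMSZ}.

When there are common zeros, a bound of this size requires a hypothesis. Two natural ones are the Brian\c con-Skoda condition, that $|\Phi|/|F|^\mu$ is locally bounded, and the Max Noether condition, that the $F_j$ form a complete intersection in $\C^n$. The first was treated by Hickel, \cite{Hi}, after work of Amoroso, \cite{Am}. Andersson and G\"otmark, \cite{AG}, treated both by an explicit formula. Let $f^j$ be the $d_j$-homogenization of $F_j$ and $\psi$ the $\rho$-homogenization of $\Phi$. With the $f^j$ one associates a principal value current $U$ and a residue current $R$ on $\P^n$. If $R\psi=0$ and $\rho$ is not too small, then an integral
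\begin{equation}\label{formula}
q(z)=\sum_k\int_{\P^n}\Hc^1_k(\zeta,z)\w U_k(\zeta)\psi(\zeta),
\end{equation}
with smooth kernels that are polynomials in $z$, solves \eqref{problem} after dehomogenization. Under either condition they prove that $R\psi=0$ when
\begin{equation}\label{old}
\rho\ge\deg\Phi+\lceil\mu\nu_\infty\rceil ,
\end{equation}
where $\nu_\infty$ is Hickel's order of contact at infinity. Since $\nu_\infty$ can be as large as $N$, this misses Koll\'ar's bound by the factor $\mu$. The same loss occurs in \cite{EL}, and in the later extensions \cite{AW3} and \cite{AN} to singular varieties. We show that the loss is not inherent in the formula.

\begin{thm}\label{idealthm}
Assume that one of the following holds.

\noindent(a) $|\Phi|/|F|^\mu$ is locally bounded, or just locally in $L^2$, in $\C^n$. In this case put $D=0$.

\noindent(b) The common zero set of the $F_j$ has codimension at least $\mu$ in $\C^n$, and $\Phi\in(F_1,\ldots,F_m)$. In this case let $D$ be the degree of this ideal.

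Let $\rho\ge\deg\Phi+N-D$. If $m>n$, assume also that $\rho\ge d_1+\cdots+d_{n+1}-n$.

\smallskip
\noindent(i) Then \eqref{problem} has a solution.

\smallskip
\noindent(ii) In case (a), and in case (b) if $m\le n$, we have $R\psi=0$, and \eqref{formula} gives such a solution.
\end{thm}

By the degree of an ideal we mean the sum of the degrees of the components of its zero set in $\C^n$, each multiplied by the length at its generic point. The extra condition for $m>n$ follows from $\rho\ge N$ if $n\ge3$ and $d_m\ge2$, or if $n=2$ and $d_m\ge3$. Thus Koll\'ar's theorem is realized, with no loss at all, by one explicit integral. If $\Phi$ is in the integral closure of the ideal, we represent $\Phi^\mu$ in degree $\mu\deg\Phi+N$, subject to the same extra condition. For complete intersections, the existence of a solution with $\rho=\deg\Phi+d_1^m$ goes back to \cite{DFGS}.

\smallskip
Theorem~\ref{idealthm} is the case $r=1$ of our main result, which concerns modules. Let $F$ be an $r\times m$ polynomial matrix of generic rank $r$, with nonzero columns $F_j$ of degrees at most $d_j$, and let $\Phi$ be an $r$-column. We write $\det F$ for the tuple of maximal minors, so that $|\det F|^2=\det(FF^*)$. As in \cite{A} we put $\|\Phi\|=|\det F|\,|F^*(FF^*)^{-1}\Phi|$. From now on
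$$
\mu=\min(n,m-r+1),\qquad K=\mu+r-1,\qquad N=e_\mu(d_1,\ldots,d_{K-1},d_m),
$$
where $e_\mu$ is the elementary symmetric function of degree $\mu$.

\begin{thm}\label{mainthm}
Assume that one of the following holds.

\noindent(a) $\|\Phi\|/|\det F|^\mu$ is locally in $L^2$ in $\C^n$. In this case put $D=0$.

\noindent(b) $\{\det F=0\}$ has codimension at least $\mu$ in $\C^n$, and $\Phi$ is in the module generated by the columns. In this case let $D$ be the degree of the ideal $(\det F)$.

Let
\begin{equation}\label{new}
\rho\ge\deg\Phi+N-D,
\end{equation}
and assume that
\begin{equation}\label{mac}
m\le n+r-1\quad\text{or}\quad\rho\ge d_1+\cdots+d_{n+r}-n .
\end{equation}

\noindent(i) Then \eqref{problem} has a solution.

\smallskip
\noindent(ii) In case (a), and in case (b) if $m\le n+r-1$, we have $R\psi=0$, and \eqref{formula} gives such a solution.
\end{thm}

Part (ii) covers all data admitted in Theorems~1.2--1.4 of \cite{AG}. The bound there is \eqref{old} with $\nu_\infty$ attached to the minors. For equal degrees $d$, Hickel's estimate of $\nu_\infty$ bounds the excess $\rho-\deg\Phi$ by
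$$
\mu\,(rd)^{\min\left(n,\binom mr\right)},\qquad\text{whereas}\qquad N=\binom{\mu+r-1}{\mu}d^\mu .
$$
So for modules also the exponent of $d$ is lowered in general.

For $\mu\ge2$ we show in Section~\ref{exsec} that $N$ is optimal if $r=1$, and if $r=2$ and the degrees are equal. For all $r$ and all degrees it is optimal up to the factor $2\mu^\mu/\mu!$. We do not know whether $N$ itself is always attained.

\begin{remark}\label{noether}
The formula in \cite{AG} requires $\rho\ge d_1+\cdots+d_m-n$ when $m\le n+r-1$. In Section~\ref{formsec} we extend it to the whole range \eqref{mac}; in that range explicit solutions were previously available by iterated integrations, see \cite{G}. For particular $F$ the bound \eqref{old} may be better than \eqref{new}, and then the same formula realizes \eqref{old}. Moreover, our proof allows one to replace $N-D$ by a number $N_\infty\le N-D$. It vanishes if the homogenized matrix degenerates in codimension $\mu$ with no component at infinity. Hence Max Noether's theorem is represented with $\rho=\deg\Phi$. In all cases the integrals are principal values.
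\end{remark}

The proof writes $R$ as a mean value of currents that live on the cycles of the St\"uckrad-Vogel algorithm, \cite{SV}. These currents are annihilated one after the other, and each step costs only the multiplicity of one cycle. The successive cutting is Koll\'ar's strategy, and an algebraic counterpart of the inductive step, in terms of Ext sheaves, appears in \cite{LMSZ}. Averaging over Vogel cycles is used for positive currents in \cite{ASWY}.

\section{The basic setup}\label{setup}

Let $f$ be the matrix whose columns $f^j$ are the $d_j$-homogenizations of the $F_j$. It is a morphism from $E=\oplus_j\Ok(-d_j)$ to the trivial bundle $\C^r$ over $\P^n$. We give $E$ the metric $\sum|\xi_j|^2|z|^{2d_j}$. Let $Z=\{\det f=0\}$, let $H=\{z_0=0\}$, and let $Z'$ be the closure of $Z\setminus H$.

We use the {\it pseudomeromorphic} currents of \cite{AW2}, as presented in \cite{AW4}. This class contains tensor products of one-variable currents $1/x^a$ and $\dbar(1/x^a)$. It is preserved by $\dbar$, by multiplication with smooth forms, and by direct images under modifications and under projections of products that are proper on the support. We need the {\it dimension principle}:

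\begin{prop}[\cite{AW2}, \cite{AW4}]\label{dimp}
A pseudomeromorphic current of bidegree $(*,k)$ vanishes if its support lies in a subvariety of codimension greater than $k$.
\end{prop}

Let $u$ be a smooth form outside a proper subvariety of a manifold. Assume that $\pi^*u=u'/x$ on a smooth modification $\pi$, with $u'$ smooth and $x$ a holomorphic section of a line bundle. The {\it residue} of $u$ is
\begin{equation}\label{resdef}
\Res u=\pi_*\Big(\dbar\frac1x\w u'\Big)=\lim_{\epsilon\to0}\dbar\chi(|h|^2/\epsilon)\w u .
\end{equation}
Here $\chi$ is smooth, equal to $0$ near $0$ and to $1$ near $\infty$, and $h\not\equiv0$ is any holomorphic tuple that vanishes on the subvariety; see \cite[Section~4]{AW4}.

We now recall some facts from \cite[Sections~2--5]{A}. The Buchsbaum-Rim complex $(E_\bullet,f_\bullet)$ has $E_0=\C^r$, $E_1=E$, $f_1=f$ and
$$
E_k=\Lambda^{r+k-1}E\otimes S^{k-2}(\C^r)^*,\qquad k\ge2 .
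$$
It is pointwise exact outside $Z$, and it is the Koszul complex if $r=1$. Write $E_k=\oplus_j\Ok(-d_k^j)$. Then \eqref{mac} says that $E_{n+1}=0$ or $\rho+n\ge d^j_{n+1}$ for all $j$.

Outside $Z$, let $\sigma_1,\ldots,\sigma_r$ be the columns of the minimal right inverse $\sigma$ of $f$. We multiply in the exterior algebra of $E\oplus T^*_{0,1}$, where the $\dbar\sigma_i$ commute. If $P(z,\lambda)$ is a bihomogeneous polynomial, of degree $k-1$ in $\lambda=(\lambda_1,\ldots,\lambda_r)$, we put
$$
u_P=\sigma_1\w\cdots\w\sigma_r\w P(z,\dbar\sigma_1,\ldots,\dbar\sigma_r).
$$
One has $\sigma_1\w\cdots\w\sigma_r=(\det f)^*/|\det f|^2$, and $\pm\sigma_i$ is the contraction of this section with $r-1$ rows of $f$. Take a smooth modification on which $\det f$ is a section $\Delta$ of a line bundle times a nonvanishing section. Then
\begin{equation}\label{smooth}
\Delta^k\pi^*u_P\ \text{ is smooth, and depends smoothly on the metric of }E .
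\end{equation}

Let $u_1=\sigma$. For $k\ge2$, let $u_k$ be the $\Hom(E_0,E_k)$-valued form such that the components of $u_k\psi$ are
\begin{equation}\label{comp}
u_P,\qquad P=\lambda^\beta\,(\lambda\psi),\quad|\beta|=k-2 .
\end{equation}
Up to signs, $U_k$ is the principal value extension of $u_k$ and $R_k=\Res u_k$. The current $R_k$ has bidegree $(0,k)$ and support on $Z$, and it vanishes for $k>\mu$. Let $\nabla_f=f_\bullet-\dbar$, where $f_\bullet$ acts on $E_k$-valued $(0,p)$-currents as $(-1)^p$ times the matrix $f_k$. Then $\nabla_f^2=0$, and the signs are chosen so that
\begin{equation}\label{nabla}
\nabla_f(U\psi)=\psi-R\psi .
\end{equation}
Finally we have the duality theorem, \cite[Theorem~1.2]{A}: {\it in an open set where $Z$ has codimension $m-r+1$, $R\psi=0$ if $fq=\psi$ has a holomorphic solution.}

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

We first define $N_\infty$. Let $\Cc=\C^{n+1}\setminus\{0\}$, and write $\hat V\subset\Cc$ for the preimage of $V\subset\P^n$. Put
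$$
Y=\Cc\times\P^{r-1},\qquad A=(\P^{m-1})^K,
$$
with points $(z,[\lambda])$ and $([a_1],\ldots,[a_K])$, where $\lambda$ is a row and the $a_k$ are columns. Let $\Sigma\subset Y$ be the zero set of the row $\lambda f(z)$. It projects onto $\hat Z$. On $Y\times A$ consider the sections
$$
g_k=\lambda f(z)a_k,\qquad 1\le k\le K,
$$
and let $X_k$ be the closure of $\{g_1=\cdots=g_k=0\}\setminus(\Sigma\times A)$, with $X_0=Y\times A$. Over a point of $Y\setminus\Sigma$, each equation defines a hyperplane in its own factor of $A$. Therefore $X_k$ is irreducible of codimension $k$ and dominates $Y$ (except that $X_1$ is empty if $m=1$). The divisor of $g_k$ on $X_{k-1}$ is
$$
X_k+V_k,\qquad V_k=\sum m_WW .
$$
Here $W$ runs over the components of $X_{k-1}\cap(\Sigma\times A)$ of codimension $k$ in $Y\times A$, and $m_W$ is the length of $\Ok_{X_{k-1},W}/(g_k)$.

We call $W$ {\it essential} if it dominates $A$ and its image in $\Cc\times A$ has codimension at most $\mu$. Let $\nu_k$ be the largest $m_W$ among the essential components of $V_k$ that lie in $\{z_0=0\}$, or $0$ if there are none. We define
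$$
N_\infty=\nu_1+\cdots+\nu_K .
$$
If $Z\cap H$ has codimension greater than $\mu$, then $N_\infty=0$, as claimed in Remark~\ref{noether}.

\begin{prop}\label{bezout}
We have $N_\infty\le N$. If $Z'$ has codimension at least $\mu$ and $D$ is the degree of $(\det F)$, then $N_\infty\le N-D$.
\end{prop}

\begin{proof}
We pass to the generic fibre over $A$, that is, we work over the field $\K$ of rational functions on $A$. The components that do not dominate $A$ disappear, and the others keep their multiplicities and codimensions. We take closures in $\P^{n+1}\times\P^{r-1}$ over $\K$, where $\P^{n+1}$ is the projective closure of $\Cc$. Let $\mathsf h$ and $\mathsf l$ be the two hyperplane classes, and put
$$
L_k=d_k\mathsf h+\mathsf l\quad(k<K),\qquad L_K=d_m\mathsf h+\mathsf l .
$$
These classes are ample. For a cycle $V$ of codimension $k$ let
$$
\wt V=\bar V\cdot L_{k+1}\cdots L_K\cdot\mathsf h^{n+1-\mu}.
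$$
Effective cycles have nonnegative weight, and $\wt X_0=N$. If $W$ is essential, its image in $\P^{n+1}$ has dimension at least $n+1-\mu$, and so $\wt W\ge1$.

Let $k<K$. By subtracting from $a_k$ a $\K$-linear combination of $a_1,\ldots,a_{k-1}$ we can make its first $k-1$ entries vanish. Thus on $X_{k-1}$ the section $g_k$ is a combination of $\lambda f^k,\ldots,\lambda f^m$, which has degree at most $d_k$ in $z$. It therefore extends to a section of $L_k$, and we get
$$
\wt X_{k-1}\ge\wt X_k+\wt V_k .
$$

For $k=K$ we use instead the section $\lambda f^m$ of $L_K$, which is not identically zero on $X_{K-1}$. Before passing to $\K$ we have $X_{K-1}=X'\times\P^{m-1}$, where the last factor carries $a_K$. The prime divisors over $\Sigma$ in the normalization have the form $\Gamma\times\P^{m-1}$. Along such a divisor $g_K$ has order
$$
\min_j\operatorname{ord}_\Gamma(\lambda f^j)\le\operatorname{ord}_\Gamma(\lambda f^m).
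$$
Hence $V_K$ is at most the divisor of $\lambda f^m$ on $X_{K-1}$, so that $\wt X_{K-1}\ge\wt V_K$. Adding up, we find that
\begin{equation}\label{sumwt}
\sum_{k=1}^K\wt V_k\le N .
\end{equation}
The components in $\{z_0=0\}$ contribute at least $N_\infty$ to this sum, which proves the first statement.

Assume now that $Z'$ has codimension at least $\mu$. We must see that the remaining components contribute at least $D$. We work in $\{z_0\ne0\}$. The $r\times K$ matrix $fa=(fa_1,\ldots,fa_K)$ degenerates on the union of $\hat Z$ and the projection of $X_K$, so in the expected codimension $\mu$. By \cite[Theorem~14.4(c)]{Fu}, the cycle of the scheme $\{\det(fa)=0\}$ is then the direct image of the localized top Chern class of $(g_1,\ldots,g_K)$. Intersecting with one divisor at a time shows that this class is
$$
X_K+\sum_k\mathsf l^{K-k}\cap V_k .
$$
Let $Z_0$ be a component of $Z'$. The variety $X_K$ does not project into $\hat Z_0$. So the coefficient of $\hat Z_0$ in the direct image of $\sum\mathsf l^{K-k}\cap V_k$ is the length of $\Ok/(\det(fa))$ along $\hat Z_0$. This is at least the length of $\Ok/(\det f)$, since $(\det(fa))\subset(\det f)$.

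If a component $W$ of $V_k$ projects onto $\hat Z_0$, then $\bar W\cdot\mathsf h^{n+2-\mu}=0$. Hence $\wt W=\bar W\cdot\mathsf l^{K-k}\mathsf h^{n+1-\mu}$, which is $\deg Z_0$ times the coefficient of $\hat Z_0$ in the direct image of $\mathsf l^{K-k}\cap W$. Summation over $W$ and $Z_0$ gives a contribution of at least $D$ to \eqref{sumwt}.
\end{proof}

The analytic part of the proof is the following statement.

\begin{prop}\label{kill}
Let $\Omega\subset\P^n$ be open, and let $\varphi(z,\lambda)$ be a bihomogeneous polynomial such that $|\varphi|/|\lambda f|^K$ is locally in $L^2$ on $(\hat\Omega\setminus\{z_0=0\})\times\P^{r-1}$. If $P$ has degree at most $\mu-1$ in $\lambda$ and is divisible by $z_0^{N_\infty}\varphi$, then $\Res u_P=0$ in $\Omega$.
\end{prop}

We need two lemmas. The first one replaces the metric of $E$ by a constant one. Let $\hat\sigma$ and $\hat u_P$ be defined on $\Cc\setminus\hat Z$ like $\sigma$ and $u_P$, but with the Euclidean metric on $\C^m$. The letter $c$ denotes various nonzero constants.

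\begin{lma}\label{cone}
If $\Res\hat u_P=0$ in $\hat\Omega$, then $\Res u_P=0$ in $\Omega$.
\end{lma}

\begin{proof}
For $t>0$ let $\sigma^t$ and $u^t_P$ correspond to the metric $\sum|\xi_j|^2(|z|^2/t)^{d_j}$ on $E$. Let $\xi$ be a test form in $\Omega$ of bidegree complementary to $\Res u_P$, with values in the dual bundle. By \eqref{resdef} and \eqref{smooth}, the function
$$
I(t)=\int_{\P^n}\Res u_P^t\w\xi
$$
is continuous. On the sphere $|z|^2=t$ the metric is Euclidean, so $\hat\sigma(z)=\sigma^{|z|^2}(z)$. It follows that
$$
\dbar|z|^2\w\hat u_P=\dbar|z|^2\w u_P^t\big|_{t=|z|^2}.
$$
Pull back the $\C^*$-bundle $\Cc\to\P^n$ to the modification in \eqref{smooth}, where the singular factor $\dbar(1/\Delta^k)$ comes from the base, and integrate first along the fibres. For any test function $\chi$ on $(0,\infty)$ we get
$$
\int_\Cc\chi(|z|^2)\,\partial|z|^2\w\dbar|z|^2\w\Res\hat u_P\w\xi=c\int_0^\infty\chi(t)I(t)\,t\,dt .
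$$
The left hand side vanishes, and hence $I(1)=0$.
\end{proof}

The second lemma passes from the matrix $f$ to the row $\lambda f$. On $Y\setminus\Sigma$ let
$$
s=(\lambda f)^*/|\lambda f|^2,
$$
and let $\omega'(\lambda)=\sum_i(-1)^{i-1}\lambda_i\,d\lambda_1\w\cdots\widehat{d\lambda_i}\cdots\w d\lambda_r$.

\begin{lma}\label{fibre}
If $P$ has degree $k-1$ in $\lambda$, then
$$
\Res\hat u_P=c\int_{\P^{r-1}}P\,\Res\big(s\w(\dbar s)^{k+r-2}\big)\w\omega'(\lambda).
$$
\end{lma}

\begin{proof}
Both residues can be computed by \eqref{resdef} with $h=\det f$. So it is enough to prove the identity without $\Res$, at a point $z\notin\hat Z$.

Since $s$ is orthogonal to the kernel of $f$, we have $s=\sum y_i\hat\sigma_i$, where $y=fs=ff^*\lambda^*/|\lambda f|^2$. Only the term
$$
s\w(\dbar_\lambda s)^{r-1}\w(\dbar_zs)^{k-1}
$$
contributes to the integral. Its first two factors give $c\,\hat\sigma_1\w\cdots\w\hat\sigma_r\w\omega'(y)$, where $\omega'(y)$ is formed with $\dbar_\lambda$. In the last factor we can therefore replace $\dbar_zs$ by $\sum y_i\dbar\hat\sigma_i$. It remains to see that
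$$
\int_{\P^{r-1}}P(z,\lambda)\Big(\sum_ix_iy_i\Big)^{k-1}\omega'(y)\w\omega'(\lambda)=c\,P(z,x)
$$
for commuting variables $x_i$, with $c$ depending only on $k$ and $r$. This identity is invariant under linear changes of coordinates in $\C^r$, so we may assume that $ff^*=I$ at $z$. Then $y=\lambda^*/|\lambda|^2$, and $\omega'(y)\w\omega'(\lambda)$ is a constant times the Fubini-Study volume form. The identity now follows from the orthogonality of monomials on the sphere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kill}]
Let $\pi\colon\tilde Y\to Y$ be a log resolution of $\lambda f$, biholomorphic outside $\Sigma$. Write $\pi^*(\lambda f)=f^0f'$, where $f^0$ is a section of a line bundle and $f'$ is a nonvanishing row. On $\tilde Y\times A$ put $\tau_j=a_j/(f'a_j)$, and define
\begin{equation}\label{sdef}
S_k=\pi_*\Big(\dbar\frac1{(f^0)^k}\w\tau_k\w\dbar\tau_{k-1}\w\cdots\w\dbar\tau_1\Big),\qquad1\le k\le K,
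\end{equation}
and $S_0=0$. Locally on $\tilde Y$ there is an invertible holomorphic matrix $G$ with $f'G=(1,0,\ldots,0)$. After the substitution $a_j=Gb_j$, the section $f'a_j$ is the first coordinate of $b_j$. Thus the product in \eqref{sdef} is a tensor product with holomorphic coefficients, and $S_k$ is a pseudomeromorphic $(0,k)$-current on $Y\times A$. We record four properties of it.

First, $S_k$ has support on $X_{k-1}\cap(\Sigma\times A)$ and is annihilated by the ideal of $X_{k-1}$. Indeed, the pull-back of a function in this ideal vanishes on a dense subset of the manifold $\{f'a_1=\cdots=f'a_{k-1}=0\}$. It therefore lies in the ideal $(f'a_1,\ldots,f'a_{k-1})$, and $(f'a_j)\dbar\tau_j=0$.

Second, since $\pi^*g_k=f^0\cdot f'a_k$, we have
\begin{equation}\label{rec}
g_kS_k=\pm a_k\w\dbar S_{k-1}.
\end{equation}

Third,
\begin{equation}\label{affine}
\varphi S_k=0\quad\text{over }\hat\Omega\setminus\{z_0=0\}.
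\end{equation}
To see this, let $J$ be the Jacobian determinant of $\pi$. Over that set the meromorphic section $J\pi^*\varphi/(f^0)^K$ is locally in $L^2$, and so it is holomorphic. The current $S_k$ acts on test forms of maximal holomorphic degree, and their pull-backs contain the factor $J$. As $k\le K$, \eqref{affine} follows.

Fourth, if $\theta$ is the product of the normalized Fubini-Study volume forms on the factors of $A$, then
\begin{equation}\label{mean}
\int_AS_k\w\theta=\Res\big(s\w(\dbar s)^{k-1}\big).
\end{equation}
In fact, $\tau_j$ is integrable in $a_j$. Its mean value is fixed by the unitary maps that fix $f'$, and $f'$ applied to it is $1$. So the mean value is $s'=(f')^*/|f'|^2$. Since $\dbar$ commutes with direct images, the mean value of $\dbar\tau_j$ is $\dbar s'$. Now \eqref{mean} follows from Fubini's theorem for tensor products, because $\pi^*s=s'/f^0$.

\smallskip
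Next we remove the components of the $V_k$ that are not essential. Those that do not dominate $A$ project into a proper subvariety $B_0\subset A$. The others project into a subvariety $B_1\subset\Cc\times A$ of codimension greater than $\mu$. Let $O\subset Y\times A$ be the preimage of $(\hat\Omega\times(A\setminus B_0))\setminus B_1$, and put $\varphi_k=z_0^{\nu_1+\cdots+\nu_k}\varphi$.

\smallskip
\noindent{\bf Claim:} $\varphi_kS_k=0$ in $O$ for $0\le k\le K$.
\smallskip

Assume that this holds for $k-1$. By the dimension principle it is enough to show that $\varphi_kS_k$ vanishes near the generic points of each component $W$ of $V_k$ that meets $O$. Such a $W$ is essential. If $W\not\subset\{z_0=0\}$ we use \eqref{affine}. Otherwise $z_0$ is in the maximal ideal of the local ring $\Ok_{X_{k-1},W}/(g_k)$, whose length is at most $\nu_k$. So at generic points of $W$, the function $z_0^{\nu_k}$ is in the ideal generated by $g_k$ and the ideal of $X_{k-1}$. By the first property, \eqref{rec} and the induction hypothesis, this ideal annihilates $\varphi_{k-1}S_k$ in $O$. The claim is proved.

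\smallskip
Let $P$ be as in the proposition, of degree $k-1$ in $\lambda$, so that $k\le\mu$ and $k+r-1\le K$. Then
$$
T=\int_{\P^{r-1}}P\,S_{k+r-1}\w\omega'(\lambda)
$$
is a pseudomeromorphic $(0,k)$-current on $\Cc\times A$. By the claim, its restriction to $\hat\Omega\times(A\setminus B_0)$ has support on $B_1$, and so this restriction vanishes by the dimension principle.

If $\xi$ is a test form of bidegree $(n+1,n+1-k)$ in $\hat\Omega$, then $\int_\Cc T\w\xi$ is therefore a pseudomeromorphic $(0,0)$-current on $A$ with support on $B_0$. It vanishes too, by the same principle. Hence $\int_AT\w\theta=0$ in $\hat\Omega$. By \eqref{mean} and Lemma~\ref{fibre} this means that $\Res\hat u_P=0$ in $\hat\Omega$, and Lemma~\ref{cone} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\phi$ be the homogenization of $\Phi$, so that $\psi=z_0^{\rho-\deg\Phi}\phi$. By Proposition~\ref{bezout} we have $\rho-\deg\Phi\ge N_\infty$, and this is all we shall use of \eqref{new}.

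Apply Proposition~\ref{kill} with $\Omega=\P^n\setminus Z'$ and $\varphi=1$. Recall \eqref{comp}, and that $\sigma$ is obtained from $\sigma_1\w\cdots\w\sigma_r$ by holomorphic contractions. We get
\begin{equation}\label{offZ}
z_0^{N_\infty}R=0\quad\text{in }\P^n\setminus Z' .
\end{equation}

Assume (b) and $m\le n+r-1$. By the duality theorem $R\psi=0$ in $\C^n$. In view of \eqref{offZ}, the support of $R\psi$ lies in $Z'\cap H$, which has codimension greater than $\mu$. Thus $R\psi=0$.

\smallskip
Assume (a). We begin with $R_1$. By \eqref{offZ} and the dimension principle it suffices to consider a generic point of a hypersurface $\{x=0\}$ contained in $Z'$. In suitable holomorphic frames there, $f$ has the Smith form $(\operatorname{diag}(x^{b_i}),0)$. By (a), $|\sigma\psi|$ is locally in $L^2$, and so $x^{b_i}$ divides $\psi_i$. Hence $\psi=fq$ with $q$ holomorphic. The kernel of $f$ extends as a subbundle across $\{x=0\}$, and $\sigma\psi$ is the projection of $q$ on its orthogonal complement. Thus $\sigma\psi$ is smooth, and $R_1\psi=0$.

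Now let $\mu\ge2$. For $|\lambda|=1$ we have $|\lambda\Phi|\le|\lambda F|\,\|\Phi\|/|\det F|$. Locally in $\C^n$ we also have $|\det F|\le C|\lambda F|$, since $|\lambda F|$ is at least the smallest singular value of $F$. Therefore
$$
\frac{|\lambda\Phi|}{|\lambda F|^K}\le\frac{\|\Phi\|}{|\det F|^\mu}\Big(\frac{|\det F|}{|\lambda F|}\Big)^{\mu-2}\frac{|\det F|}{|\lambda F|^r}
\le C'\frac{\|\Phi\|}{|\det F|^\mu}\,\frac{|\det F|}{|\lambda F|^r}.
$$
Computing $\int_{\C^r}e^{-|\lambda F|^2}$ in polar coordinates gives
$$
\int_{|\lambda|=1}|\lambda F|^{-2r}=c\,|\det F|^{-2}.
$$
Hence Proposition~\ref{kill} applies with $\Omega=\P^n$ and $\varphi=\lambda\phi$. By \eqref{comp}, $R_k\psi=0$ for $2\le k\le\mu$.

In both cases $\nabla_f(U\psi)=\psi$ by \eqref{nabla}. Part (ii) now follows from Proposition~\ref{division} below.

\smallskip
It remains to prove (i) in case (b) with $m>n+r-1$. Then $Z'$ is a finite subset of $\C^n$, and $\nabla_f(U\psi)=\psi$ outside it by \eqref{offZ}. Choose a holomorphic solution to $fq=\psi$ in $\C^n$. In $\C^n\setminus Z'$ the smooth form $U\psi-q$ is $\nabla_f$-closed. Since the complex is pointwise exact there, it equals $\nabla_fy$ for a smooth $y$, cf.\ \cite[Section~2]{AW1}. Let $\chi$ be a test function in $\C^n$ that is $1$ near $Z'$. Put $v=q+\nabla_f((1-\chi)y)$ in $\C^n$, and $v=U\psi$ outside the support of $\chi$. Then $\nabla_fv=\psi$ on $\P^n$, and Proposition~\ref{division} applies.
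\end{proof}

\section{Explicit representation}\label{formsec}

The kernels in \cite{AG} contain powers of a form $\alpha$, and these powers become negative when $\rho$ is small. We show that the terms with negative powers can simply be omitted. When no such terms occur, the kernels below are those of \cite{AG}, up to sign conventions.

Let $\delta$ be interior multiplication with $2\pi i\sum_0^n(w_j-z_j)\partial/\partial w_j$. There are matrices $h_k^\ell$, $\ell=0,1$, of $(k-\ell)$-forms in $dw$ with polynomial coefficients in $(w,z)$, such that $h^0_0=I$, $h_1^1=I$ and
\begin{equation}\label{hefer}
\delta h^0_k=h^0_{k-1}f_k(w)-f(z)h^1_k,\qquad k\ge1 .
\end{equation}
The entry $(h_k^\ell)_{ij}$ is homogeneous of degree $d_k^j-d_\ell^i$ in $(w,z,dw)$; see \cite[Proposition~4.3]{AG}. For instance, let $\mathcal P$ act as $d_w/(2\pi ip)$ on forms that are homogeneous of degree $p>0$ in $(w-z,dw)$ over $\C[z]$, and as $0$ if $p=0$. Then $\delta\mathcal P+\mathcal P\delta$ is the identity for $p>0$, and one can take
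$$
h^0_k=\mathcal P\big(h^0_{k-1}f_k(w)\big),\qquad h^1_{k+1}=-\mathcal P\big(h^1_kf_{k+1}(w)\big),\qquad k\ge1 .
$$

On $\P^n_\zeta$ consider the projective forms
$$
\alpha_0=\frac{z\cdot\bar\zeta}{|\zeta|^2},\qquad\omega=\frac i{2\pi}\partial\dbar\log|\zeta|^2,\qquad\gamma_j=d\zeta_j-\frac{\bar\zeta\cdot d\zeta}{|\zeta|^2}\zeta_j,
$$
and put $\alpha=\alpha_0+\omega$. Let $\nabla_\eta=\delta_\eta-\dbar$, where $\delta_\eta$ is interior multiplication with $-2\pi i\sum z_j\partial/\partial\zeta_j$. A direct computation gives
\begin{equation}\label{alpha}
\nabla_\eta\alpha=0,\qquad\nabla_\eta\gamma_j=2\pi i(\alpha\zeta_j-z_j).
\end{equation}

For each integer $e$ we define a $\C[z]$-linear operator $\Theta_e$ by
$$
\Theta_e(w^\beta dw_I)=\binom p{n-|I|}\zeta^\beta\alpha_0^{\,p-n+|I|}\,\omega^{n-|I|}\w\gamma_I,\qquad p=e+|\beta|,
$$
if $p\ge n-|I|\ge0$, and by $\Theta_e(w^\beta dw_I)=0$ otherwise. Whenever $p\ge0$, this is the part of holomorphic degree $n$ of $\zeta^\beta\alpha^p\w\gamma_I$. The kernels are
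$$
(\Hc_k^\ell)_{ij}=\Theta_{\rho+n-d_k^j}(h_k^\ell)_{ij}.
$$
This entry is a smooth $(n,n-k+\ell)$-form in $\zeta$ with values in $\Ok(d^j_k-\rho)$. In $z$ it is a homogeneous polynomial of degree $\rho-d^i_\ell$.

\begin{prop}\label{division}
Assume \eqref{mac}. Let $\psi$ be a holomorphic section of $E_0\otimes\Ok(\rho)$, and let $v_k$ be $(0,k-1)$-currents with values in $E_k\otimes\Ok(\rho)$ such that $\nabla_f\sum v_k=\psi$. Then
$$
q(z)=\sum_{k=1}^{n+1}\int_{\P^n}\Hc^1_k\w v_k
$$
satisfies $fq=\psi$, and $q_j$ is a homogeneous polynomial of degree $\rho-d_j$.
\end{prop}

\begin{proof}
We first show that, for $\xi=w^\beta dw_I$,
\begin{equation}\label{theta}
\Theta_e(\delta\xi)=-\dbar\,\Theta_e\xi\qquad\text{if }|I|\le n\text{ or }e\ge0 .
\end{equation}
If $p\ge0$, apply $\nabla_\eta$ to $\zeta^\beta\alpha^p\w\gamma_I$, use \eqref{alpha}, and take the part of holomorphic degree $n$. The operator $\delta_\eta$ does not contribute to that part, since there are no projective forms of holomorphic degree $n+1$. This gives \eqref{theta}. If $p<0$, then $\Theta_e\xi=0$ and $|I|\le n$. The terms of $\delta\xi$ have exponent at most $p+1\le0<n-(|I|-1)$, so $\Theta_e(\delta\xi)=0$ as well.

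If $g$ is a homogeneous polynomial, then $\Theta_e(\xi g(w))=\Theta_{e+\deg g}(\xi)\,g(\zeta)$. Thus \eqref{hefer} and \eqref{theta} give
$$
-\dbar\Hc_k^0=\Hc^0_{k-1}f_k-f(z)\Hc_k^1,\qquad1\le k\le n+1 ;
$$
the assumption \eqref{mac} is used only for $k=n+1$. In matrix notation, $\nabla_fv=\psi$ means that $fv_1=\psi$ and $\dbar v_k=(-1)^kf_{k+1}v_{k+1}$. Put $I_k=\int\Hc^0_k\w f_{k+1}v_{k+1}$. By Stokes' theorem,
$$
I_{k-1}=f(z)\int\Hc^1_k\w v_k-\int\dbar\Hc^0_k\w v_k=f(z)\int\Hc^1_k\w v_k+I_k .
$$
Moreover $I_{n+1}=0$, and
$$
I_0=\binom{\rho+n}n\int_{\P^n}\alpha_0^\rho\,\psi\,\omega^n=\psi(z)
$$
by the reproducing formula for homogeneous polynomials. Summing over $k$ we get $\psi=fq$.
\end{proof}

\section{Examples}\label{exsec}

We now discuss the sharpness of \eqref{new} for $\mu\ge2$. It is enough to give examples with $n=\mu$ and $m=K$. Additional variables can be left unused, and additional columns can be taken as polynomial multiples of the last one.

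\begin{ex}
Let $r=1$ and $0\le i\le d_n$. Take
$$
f^j=z_jz_n^{d_j-1}-z_{j-1}^{d_j}\quad(j<n),\qquad f^n=z_{n-1}^{d_n-i}\phi,\qquad\phi=(z_{n-1}-z_n)^i .
$$
For $i=0$ this is Koll\'ar's example. In $\C^n$ the function $z_{n-1}$ is a unit modulo $F_1,\ldots,F_{n-1}$, so $\Phi$ is in the ideal. On the curve
$$
z_0=t,\qquad z_j=t^{d_1\cdots d_j}\quad(0<j<n),\qquad z_n=1,
$$
the first $n-1$ forms vanish, and $\phi=(t^{N/d_n}-1)^i$. It follows that (b) holds with $D=iN/d_n$, and that $f^n=t^{N-D}\phi$ on the curve. Therefore $z_0^{\rho-\deg\Phi}\phi\in(f)$ forces $\rho\ge\deg\Phi+N-D$.

For $i=0$ the same curve shows that $\nu_\infty\ge N$, so \eqref{old} asks for $\rho\ge\mu N$.
\end{ex}

\begin{ex}
Let $r=2$ and let all degrees be $d$, so that $N=(n+1)d^n$. Put $y_0=z_n^d$, $y_1=z_{n-1}^d$, and $y_{j+1}=z_jz_n^{d-1}-z_{j-1}^d$ for $1\le j<n$. The matrix
$$
f=\begin{pmatrix}y_0&y_1&\cdots&y_{n-1}&y_n\\ y_1&y_2&\cdots&y_n&0\end{pmatrix}
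$$
degenerates only at $[0:\cdots:0:1]$. In the chart $z_n=1$ its cokernel is generated by $\Phi=(0,1)^t$, and it is isomorphic to
$$
\Ok/(y_2-y_1^2,\ldots,y_n-y_1^n,\ y_1^{n+1}).
$$
The first $n-1$ generators define a smooth curve germ with coordinate $z_0$. The order of $y_1$ on this curve is the colength $d^n$ of $(y_1,\ldots,y_n)$. Thus the cokernel is $\C[z_0]/(z_0^N)$, and \eqref{problem} requires $\rho\ge N$.
\end{ex}

\begin{ex}
Let $r\ge2$ and let the degrees be arbitrary. Distribute $d_1,\ldots,d_K$ independently and uniformly at random into $\mu$ groups, with sums $b_1,\ldots,b_\mu$. The expected value of $b_1\cdots b_\mu$ is $\mu!\,N/\mu^\mu$. Fix a distribution for which the product is at least this large. No group is then empty, and since $K>\mu$ we may assume that $b_\mu\ge2$. In affine coordinates $x$, consider the Masser-Philippon polynomials, cf.\ \cite{Br},
$$
P_1=x_1^{b_1},\qquad P_i=x_i^{b_i}-x_{i-1}\quad(1<i<\mu),\qquad P_\mu=x_{\mu-1}x_\mu^{b_\mu-1}-1 .
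$$

Fix a basis vector $\varepsilon$. If the $i$th group consists of $c_1,\ldots,c_p$, write $P_i=M_1\cdots M_p-M'$, where $M_j$ is a monomial of degree $c_j$ and $\deg M'\le1$. Put $\varepsilon_0=\varepsilon$, introduce new basis vectors $\varepsilon_1,\ldots,\varepsilon_{p-1}$ for this group, and form the columns
$$
M_j\varepsilon_{j-1}-\varepsilon_j\quad(j<p),\qquad M_p\varepsilon_{p-1}-M'\varepsilon .
$$
Altogether we get an $r\times K$ matrix $F$ with the given column degrees. Its cokernel is $\C[x]/(P_1,\ldots,P_\mu)=0$.

Suppose that $FQ=\varepsilon$. The substitution $\varepsilon\mapsto1$, $\varepsilon_j\mapsto M_1\cdots M_j$ gives $\sum P_iQ_i'=1$, where the $Q'_i$ are among the entries of $Q$. On the curve $x_\mu=1/t$, $x_{\mu-1}=t^{b_\mu-1}$, $x_{i-1}=x_i^{b_i}$ ($1<i<\mu$), only $P_1$ is nonzero. Letting $t\to0$ we find that
$$
\deg Q_1'\ge b_1\cdots b_{\mu-1}(b_\mu-1)\ge\frac{\mu!}{2\mu^\mu}\,N .
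$$
\end{ex}

\end{document}
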